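\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{keylemma}[equation]{Key Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{subsec}[equation]{}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newenvironment{mysubsection}[1]{\begin{subsec}\textbf{#1.}\ }{\end{subsec}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
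\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\vare}{\varepsilon}
\newcommand{\vth}{\vartheta}
\newcommand{\HT}{H^{\ast}_{\Theta}}
\newcommand{\llrr}[1]{\langle\langle #1\rangle\rangle}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\colim}{\operatorname{colim}}

\begin{document}

\title{Transfinite cohomology operations and $R$-equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We continue the higher $R$-cohomology operations of Blanc and Sen to transfinite
orders. For every commutative ring $R$, the resulting system is a complete set of
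invariants for connected spaces and maps up to $R$-homology equivalence, with no
goodness assumption. For countable spaces and rings the operations of countable order
suffice, and no smaller bound does. Finite orders do not suffice even for finite
complexes: for $R=\Fp$ or $\QQ$ we give two $4$-dimensional complexes which have the
same $R$-completion but are not $R$-equivalent.
\end{abstract}

\maketitle

\section*{Introduction}

We show that higher cohomology operations classify arbitrary connected spaces and maps
up to $R$-homology equivalence, once their order is allowed to be an infinite ordinal.
For countable spaces we find the exact range of orders needed.

For $R=\Fp$ or a field of characteristic $0$, Blanc and Sen \cite{BS} attach to a space
$\bY$ an operation $\llrr{\bY}_n$ of each finite order $n\geq2$. If $\bY$ and $\bZ$ are
$R$-good, they prove that an isomorphism of their cohomology algebras, respecting
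primary operations, comes from a zigzag of $R$-equivalences precisely when these
operations vanish coherently. They also prove an analogue for pairs of maps
(see \cite[Theorems C and D]{BS}). The Eckmann--Hilton dual theory of \cite{BJT} needs
no goodness hypothesis. In cohomology it is a real restriction, since it fails for
spaces as simple as $\bS^1\vee\bS^1$ and $\bS^1\vee\bS^2$ (see \cite{BousP,IMQ,Gol}).

\begin{example}
Recall the description of higher operations by universal examples (cf.\ \cite{Adams}).
A primary operation is a map $k_0:\bT_0\to\bB_0$ between products of
Eilenberg--Mac~Lane spaces. A class $\bZ\to\bT_0$ on which it vanishes lifts to the
homotopy fiber $\bT_1$ of $k_0$. Composing the lifts with a cohomology class
$k_1:\bT_1\to\bB_1$ gives the values of a secondary operation, and so on.

A coherent choice of lifts through all the spaces $\bT_n$ is a map from $\bZ$ to
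$\bT_\omega=\lim_n\bT_n$. This limit may carry cohomology classes which come from no
finite stage, and each of these defines an operation of order $\omega+1$.
\end{example}

\begin{mysubsection}{The basic construction}
The operations associated to $\bY$ are obtained as follows.

\smallskip\noindent\textbf{(a)} We start with a tower $(\bT_n)_{n\leq\omega}$ of universal
examples under $\bY$, such as the one provided by a sequential realization in the sense
of \cite{BS}.

\smallskip\noindent\textbf{(b)} We prolong it through the ordinals, by killing the
cohomology classes which vanish on $\bY$ and taking limits. The result is a
\emph{template} for $\bY$.

\smallskip\noindent\textbf{(c)} Write $\HT\bY$ for the cohomology of $\bY$ with its primary
operations. A morphism $\vth:\HT\bY\to\HT\bZ$ determines a map $\bZ\to\bT_0$. The
operation of order $\alpha+1$ records the obstructions to extending its lifts from
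$\bT_\alpha$ to $\bT_{\alpha+1}$. For two maps $f_0,f_1:\bZ\to\bY$ we lift homotopies
instead.
\end{mysubsection}

\begin{mysubsection}{Main results}
Our first result removes the hypotheses of \cite[Theorems C and D]{BS} on both the
spaces and the ring.

\begin{thma}
Let $R$ be a commutative ring, let $\bY$ and $\bZ$ be connected spaces, and let $\kappa$
be an infinite cardinal bounding the cardinalities of all three. Put $\theta=\kappa^+$
if $R$ and $\bZ$ are countable, and $\theta=(2^\kappa)^+$ otherwise. For any template
for $\bY$:
\begin{enumerate}
\item[(a)] A morphism $\vth:\HT\bY\to\HT\bZ$ is realizable if and only if its operations
of all orders $<\theta$ vanish. When $\vth$ is an isomorphism, it is then induced by a
zigzag of $R$-equivalences.
\item[(b)] Two maps $f_0,f_1:\bZ\to\bY$ are $R$-equivalent if and only if their operations
of all orders $<\theta$ vanish.
\end{enumerate}
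\end{thma}
\noindent See Theorem \ref{tvanish} below. For good $\bY$ one can stop at $\omega$, which
recovers the theorems of \cite{BS} (Remark \ref{rgood}).

The closest earlier work is that of Dror and Dwyer \cite{DD}. For $R=\Fp$ or a subring
of $\QQ$, they construct a transfinite tower converging to the homology localization of
\cite{BousL}. Step (b) above follows their idea, and for their tower the existence of
\emph{some} bound $\theta$ follows from its convergence. Theorem A applies to every
template and gives an explicit bound. Its proof is a direct counting argument which does
not use \cite{DD}.

When everything is countable the bound is $\omega_1$. This is optimal:

\begin{thmb}
Let $R\neq0$ and let $\alpha$ be any infinite ordinal. There are connected spaces $\bY$ and
$\bZ$ of cardinality at most $|R|+|\alpha|$ which are not $R$-equivalent, and an
isomorphism $\HT\bY\cong\HT\bZ$ whose operations of order $\leq\alpha$ vanish for every
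template. The same happens for two maps from $\bS^1$ to a space of this cardinality.
\end{thmb}
\noindent See Theorem \ref{tlong} below. In particular, no ordinal works for all spaces.

The spaces in Theorem B are infinite complexes. However, transfinite operations are
already needed for finite ones, so goodness cannot simply be omitted from
\cite[Theorem C]{BS} even in that case:

\begin{thmc}
Let $R=\Fp$ or $\QQ$, and let $\bY=(\bS^1\times\bS^3)\,\#\,\CP^2$. There is a complex $\bZ$
with five cells and an isomorphism $\HT\bY\cong\HT\bZ$ whose operations of finite order
vanish coherently. Moreover, $R_\infty\bY\simeq R_\infty\bZ$. Nevertheless, $\bY$ and $\bZ$
are not $R$-equivalent.
\end{thmc}
\noindent See Theorem \ref{tfinite} below.

Over $\ZZ$, transfinite invariants which distinguish $3$-manifolds with the same nilpotent
quotients of $\pi_1$ were found by Cha and Orr \cite{CO} and by Ivanov and Mikhailov
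\cite{IMR}. The invariant of \cite{IMR} is $\pi_1$ of the Bousfield--Kan completion,
whereas in Theorem C the entire completions agree. Remark \ref{ropen} lists the bounds
that we have not determined.
\end{mysubsection}

\begin{mysubsection}{Organization}
Section \ref{cback} recalls what we need about $R$-equivalences and completion. Section
\ref{ctemp} defines templates and their operations. Theorems A, B, and C are proved in
Sections \ref{cinv}, \ref{clong}, and \ref{cfin}, respectively.
\end{mysubsection}

\section{Background}\label{cback}

Throughout, $R$ is a non-zero commutative ring. Spaces are pointed simplicial sets, maps
and homotopies are pointed, and $\bY$ and $\bZ$ are connected. The cardinality $|\bX|$ of a
space is the number of its simplices. We also use CW complexes: one with at most $\kappa$
cells ($\kappa$ infinite) is equivalent to a Kan complex of cardinality at most $\kappa$.

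\begin{mysubsection}{Cohomology algebras}\label{salg}
An \emph{$R$-GEM} is a Kan complex $\bB$ homotopy equivalent to a simplicial $R$-module.
Thus $[\bX,\bB]\cong\prod_n\widetilde H^n(\bX;\pi_n\bB)$, naturally in $\bX$. Let $R\bX$
be the reduced free simplicial $R$-module on $\bX$. The natural map $\nu:\bX\to R\bX$ is
injective on $H_\ast(-;R)$, and every map from $\bX$ to an $R$-GEM factors through $\nu$
up to homotopy.

Fix a full subcategory $\Theta$ of the homotopy category of $R$-GEMs. We assume that it
contains the space $\bT_0$ of the template under discussion, as well as $K(J,n)$ for all
$n\geq1$, where $J$ is an injective cogenerator for $R$-modules. For a field one may take
$J=R$ and use the sketches of \cite[\S 1]{BS}. We write $\HT\bX$ for the functor
$\bB\mapsto[\bX,\bB]$ on $\Theta$. A \emph{morphism} of these is a natural transformation.
\end{mysubsection}

\begin{defn}\label{dreal}
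An \emph{$R$-equivalence} is a map inducing an isomorphism on $H_\ast(-;R)$. Equivalently,
it induces an isomorphism on $[-,\bB]$ for all $R$-GEMs $\bB$, or just on $\HT$. Two spaces
are \emph{$R$-equivalent} if a zigzag of $R$-equivalences connects them. Two maps
$f_0,f_1:\bZ\to\bY$ are \emph{$R$-equivalent} if $jf_0\sim jf_1$ for some $R$-equivalence
$j:\bY\to\bX$.

A morphism $\vth:\HT\bY\to\HT\bZ$ is \emph{realizable} if $\vth=f^\ast(j^\ast)^{-1}$ for
some cospan
$$
\bY\xrightarrow{\ j\ }\bX\xleftarrow{\ f\ }\bZ
$$
in which $j$ is an $R$-equivalence. If $\vth$ is an isomorphism, $f$ is then an
$R$-equivalence too. Conversely, homotopy pushouts turn any zigzag of $R$-equivalences
into such a cospan.
\end{defn}

A Kan complex $\bL$ is \emph{local} if $\operatorname{map}_\ast(-,\bL)$ takes
$R$-equivalences to weak equivalences. All $R$-GEMs are local, and so are homotopy limits
of local spaces. A map to a local space can be carried along any zigzag of
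$R$-equivalences, compatibly with the induced maps on $H_\ast(-;R)$. We shall tell spaces
apart by mapping them to local spaces of the following kind.

\begin{lemma}\label{llocal}
Let $\pi$ be a group with $B\pi$ local. Let $(N_\beta)_{\beta\leq\gamma}$ be a tower of
surjections of $\pi$-modules, with $N_0=0$ and $N_\lambda=\lim_{\beta<\lambda}N_\beta$ at
limit ordinals. Assume that the kernel of each $N_{\beta+1}\to N_\beta$ is an $R$-module
with trivial action. Then the Borel construction $K(N_\gamma,n)_{h\pi}$ is local for all
$n\geq1$.
\end{lemma}

\begin{proof}
With the standard simplicial models, the spaces $K(N_\beta,n)_{h\pi}$ form a tower of
fibrations which starts at $B\pi$ and is continuous at limit ordinals. The limit stages
are therefore homotopy limits. If $A$ is the kernel at a successor stage, the
corresponding fibration is principal, since the action on $A$ is trivial. Its total space
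is thus the homotopy fiber of a map to $K(A,n+1)$. The claim follows by induction.
\end{proof}

\begin{mysubsection}{$R$-completion}\label{scompl}
Let $R=\Fp$ or $\QQ$. The $R$-completion $R_\infty\bY$ is the limit of a tower of
fibrations $(R_n\bY)$ with $R_0\bY=R\bY$, and $\bY$ is \emph{$R$-good} if
$\bY\to R_\infty\bY$ is an $R$-equivalence. In Section \ref{cfin} we use the following
standard facts (see \cite[I, \S 4 and III, \S\S 5--6]{BK} and \cite{Dror}).
\begin{enumerate}
\item[(i)] Each $R_n\bY$ is $R$-nilpotent. If $\bY$ is a finite complex, the higher
homotopy groups of $R_n\bY$ are finite for $R=\Fp$, and are finite-dimensional vector
spaces for $R=\QQ$. Hence $\pi_iR_\infty\bY=\lim_n\pi_iR_n\bY$.
\item[(ii)] If $\bX$ is $R$-nilpotent, then $\bX\to R_\infty\bX$ is a weak equivalence. This
applies to the base component of any space obtained from an $R$-GEM by finitely often
taking the homotopy fiber of a map to an $R$-GEM.
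\item[(iii)] The map $\colim_nH^\ast(R_n\bY;A)\to H^\ast(\bY;A)$ is an isomorphism for all
$R$-modules $A$. Any tower of fibrations of $R$-nilpotent spaces under $\bY$ with this
property has limit weakly equivalent to $R_\infty\bY$.
\end{enumerate}
\end{mysubsection}

\section{Templates and higher cohomology operations}\label{ctemp}

In this section we define the operations, and give a criterion for them to vanish.

\begin{defn}\label{dtemp}
A \emph{principal tower under $\bY$} is an inverse system of spaces $\bT_\alpha$, indexed
by the ordinals (or by an initial segment of them), with compatible maps
$\vare_\alpha:\bY\to\bT_\alpha$. We require that $\bT_0$ be an $R$-GEM, that
$\bT_{\alpha+1}$ be the pullback of the path fibration along a map
$k_\alpha:\bT_\alpha\to\bB_\alpha$ to an $R$-GEM, and that
$\bT_\lambda=\lim_{\alpha<\lambda}\bT_\alpha$ at limit ordinals. All the projections are
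then Kan fibrations.

A principal tower indexed by all ordinals is a \emph{template} for $\bY$ if:
\begin{enumerate}
\item[(a)] every map from $\bY$ to an $R$-GEM factors through $\vare_0$ up to homotopy;
\item[(b)] for each infinite $\alpha$, the image of
$H_\ast(\bT_{\alpha+\omega};R)\to H_\ast(\bT_\alpha;R)$ lies in the image of
$H_\ast(\bY;R)$.
\end{enumerate}
Applying (a) to $\nu$, we see that $\vare_0$ is injective on $H_\ast(-;R)$.
\end{defn}

\begin{lemma}\label{lexist}
Every $\bY$ has a template. Any principal tower $(\bT_n)_{n\leq\omega}$ under $\bY$ which
satisfies \textup{\S \ref{dtemp}(a)} can be prolonged to one.
\end{lemma}

\begin{proof}
Start with $\vare_0=\nu:\bY\to R\bY$, or with the given tower. Given $\vare_\alpha$, let
$\bC_\alpha$ be its mapping cone, and let $k_\alpha$ be the composite
$\bT_\alpha\to\bC_\alpha\to R\bC_\alpha$. The cone supplies a nullhomotopy of
$k_\alpha\vare_\alpha$, that is, a lift $\vare_{\alpha+1}$. Since
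$\bT_{\alpha+1}\to R\bC_\alpha$ is nullhomotopic and $\nu$ is injective on homology,
$\widetilde H_\ast(\bT_{\alpha+1};R)$ maps to zero in $\widetilde H_\ast(\bC_\alpha;R)$. Its
image in the homology of $\bT_\alpha$ therefore comes from $\bY$.
\end{proof}

\begin{defn}\label{dstrand}
Fix a template for $\bY$. An \emph{$\alpha$-strand} for a morphism $\vth:\HT\bY\to\HT\bZ$
is a map $e:\bZ\to\bT_\alpha$ whose projection to $\bT_0$ represents $\vth[\vare_0]$. Its
\emph{value} is $[k_\alpha e]\in[\bZ,\bB_\alpha]$.

An \emph{$\alpha$-strand} for two maps $f_0,f_1:\bZ\to\bY$ is a homotopy $H$ from
$\vare_\alpha f_0$ to $\vare_\alpha f_1$. Gluing $k_\alpha H$ to the two nullhomotopies
provided by $\vare_{\alpha+1}f_0$ and $\vare_{\alpha+1}f_1$ yields its \emph{value} in
$[\Sigma\bZ,\bB_\alpha]$.

In either case, the \emph{operation of order $\alpha+1$} is the set of values of all
$\alpha$-strands, and it \emph{vanishes} if it contains $0$. A strand lifts to the next
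stage exactly when its value is zero. So this operation vanishes if and only if an
$(\alpha+1)$-strand exists.
\end{defn}

For a limit ordinal $\theta$, the operations of all orders $<\theta$ thus vanish if and
only if there is an $\alpha$-strand for each $\alpha<\theta$. These strands need not be
compatible with one another. We say that the operations of finite order vanish
\emph{coherently} if there is an $\omega$-strand.

\begin{mysubsection}{Sequential realizations}\label{sseq}
The operations of \cite{BS} are defined using a tower of cosimplicial spaces
$\bW^\bullet_{[n]}$, whose $n$-th stage is built by attaching an $R$-GEM
$\overline{\bW}^n$. A coaugmentation $\bZ\to\bW^\bullet_{[n]}$ consists of a
coaugmentation of $\bW^\bullet_{[n-1]}$ and a nullhomotopy of its value
$\bZ\to\Omega^{n-1}\overline{\bW}^n$ (see \cite[\S\S 2 and 4]{BS}). Up to homotopy,
coaugmentations are maps into total spaces. The spaces $\bT_n\simeq\Tot\bW^\bullet_{[n]}$
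therefore form a principal tower under $\bY$, with
$$
\bT_0=\overline{\bW}^0,\qquad \bB_{n-1}=\Omega^{n-1}\overline{\bW}^n,\qquad
\bT_\omega\simeq R_\infty\bY .
$$
Condition \ref{dtemp}(a) holds because $R$ is a field and $\overline{\bW}^0$ realizes
generators for the cohomology of $\bY$. By Lemma \ref{lexist}, the system of \cite{BS} is
thus the finite part of ours for a suitable template, and its coherent vanishing means
that an $\omega$-strand exists.
\end{mysubsection}

\begin{lemma}\label{llift}
Let $\alpha$ be infinite, and let $(\bX_\beta)_{\beta\leq\alpha}$ be a decreasing family of
spaces containing $\bY$. Assume that the restriction
$$
H^\ast(\bX_\beta,\bY;A)\to H^\ast(\bX_{\beta+1},\bY;A)
$$
is zero for all $\beta<\alpha$ and all $R$-modules $A$.
\begin{enumerate}
\item[(a)] Every map from $\bY$ to an $R$-GEM extends to $\bX_1$, and any two such
extensions are homotopic on $\bX_2$.
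\item[(b)] For every principal tower under $\bY$, the map $\vare_\alpha$ extends to a map
$\bX_\alpha\to\bT_\alpha$ whose projection to $\bT_0$ extends to $\bX_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coboundary of a class in $H^\ast(\bY;A)$ lies in $H^\ast(\bX_0,\bY;A)$, so it dies on
$\bX_1$. The difference of two extensions comes from $H^\ast(\bX_1,\bY;A)$, so it dies on
$\bX_2$. This proves (a).

For (b) we construct compatible extensions $e_\beta:\bX_{1+\beta}\to\bT_\beta$ of the maps
$\vare_\beta$, starting with (a). The obstruction to lifting $e_\beta$ to $\bT_{\beta+1}$,
relative to $\bY$, lies in $\prod_nH^n(\bX_{1+\beta},\bY;\pi_n\bB_\beta)$. It vanishes after
restriction to $\bX_{1+\beta+1}$, which gives $e_{\beta+1}$. At a limit ordinal $\lambda$,
the restrictions of the earlier maps to $\bX_\lambda$ define a map to the limit
$\bT_\lambda$. Finally, $1+\alpha=\alpha$.
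\end{proof}

\section{Complete invariants for spaces and maps}\label{cinv}

We now turn strands into $R$-equivalences. The idea is to kill homology by attaching
simplices, using the strands to find them. There are more strands than ways of attaching
simplices, so one way must be compatible with strands of every length.

\begin{keylemma}\label{lkey}
Fix a template for $\bY$, a space $\bX\supseteq\bY$, and maps $\rho:\bT_0\to\bQ$ and
$q:\bX\to\bQ$. Let $\kappa$ be an infinite cardinal with $|R|,|\bX|,|\bQ|\leq\kappa$. Put
$\theta=\kappa^+$ if $R$ is countable and $\bX$ has only countably many simplices outside
$\bY$, and $\theta=(2^\kappa)^+$ otherwise.

Assume that for each $\alpha<\theta$, the map $\vare_\alpha$ extends to a map
$\bX\to\bT_\alpha$ whose composite with $\bT_\alpha\to\bT_0\xrightarrow{\rho}\bQ$ is $q$.
Then $q$ extends to a space $\bX_\infty\supseteq\bX$ for which $\bY\to\bX_\infty$ is an
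$R$-equivalence.
\end{keylemma}

\begin{proof}
All homology has coefficients in $R$. An \emph{enlargement} is a space $\bX'\supseteq\bX$ of
cardinality at most $\kappa$, with an extension $q':\bX'\to\bQ$ of $q$. Call it
\emph{$\alpha$-liftable} if $\vare_\alpha$ extends to a map $\bX'\to\bT_\alpha$ lying over
$q'$. This implies $\beta$-liftability for all $\beta<\alpha$. Call it \emph{persistent} if
it is $\alpha$-liftable for all $\alpha<\theta$. By assumption $(\bX,q)$ is persistent.

\step{Step I. Killing classes at one stage}
Let $(\bX',q')$ be persistent, let $S$ be a subset of $H_\ast(\bX')$, and let
$\omega\leq\alpha<\theta$. Choose a lift $\bX'\to\bT_{\alpha+\omega}$ and project it to
$\bT_\alpha$. Factor the result as an inclusion $\bX'\subseteq\bT'$ followed by a weak
equivalence $\bT'\to\bT_\alpha$.

By \S \ref{dtemp}(b), each $z\in S$ is homologous in $\bT'$ to a class from $\bY$. The chain
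which shows this involves only finitely many simplices. Add these and their faces to
$\bX'$, for every $z\in S$, and map the resulting space $\bX''_\alpha$ to $\bQ$ through
$\bT_\alpha$. We obtain an $\alpha$-liftable enlargement in which all of $S$ comes from
$H_\ast(\bY)$. If $S$ is finite, only finitely many non-degenerate simplices were added.

\step{Step II. Passing to all stages}
Up to isomorphism under $\bX'$ and over $\bQ$, there are at most $\kappa$ enlargements
obtained from $\bX'$ by adding finitely many non-degenerate simplices. There are at most
$2^\kappa$ enlargements of $\bX'$ altogether.

Suppose that $S$ is finite, or that $\theta=(2^\kappa)^+$. Since $\theta$ is regular and
exceeds the relevant count, one isomorphism class occurs as $\bX''_\alpha$ for an unbounded
set of $\alpha<\theta$. This enlargement is persistent.

\step{Step III. Iteration}
We build a chain $\bX=\bX_0\subseteq\bX_1\subseteq\cdots$ of persistent enlargements, so
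that each class in each $H_\ast(\bX_i)$ comes from $\bY$ at some later stage.

If $\theta=(2^\kappa)^+$, apply Step II with $S=H_\ast(\bX_i)$. In the other case we add
finitely many non-degenerate simplices at a time. The cokernel of
$H_\ast(\bY)\to H_\ast(\bX_i)$ then embeds in the countable group $H_\ast(\bX_i,\bY)$. We
list representatives for its elements as soon as $\bX_i$ is constructed, and work through
these countably many lists diagonally, one class at each step.

Let $\bX_\infty=\bigcup_i\bX_i$. Then $H_\ast(\bY)\to H_\ast(\bX_\infty)$ is onto. It is also
injective, since $\vare_0$ is injective on homology and extends to every $\bX_i$.
\end{proof}

\begin{thm}\label{tvanish}
Let $|R|,|\bY|,|\bZ|\leq\kappa$, with $\kappa$ infinite. Put $\theta=\kappa^+$ if $R$ and
$\bZ$ are countable, and $\theta=(2^\kappa)^+$ otherwise. For a morphism
$\vth:\HT\bY\to\HT\bZ$ \textup{(}respectively, two maps $f_0,f_1:\bZ\to\bY$\textup{)}, the
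following are equivalent:
\begin{enumerate}
\item[(a)] The operations of all orders $<\theta$ vanish for some template.
\item[(b)] The operations of all orders vanish for every template.
\item[(c)] $\vth$ is realizable \textup{(}respectively, $f_0$ and $f_1$ are
$R$-equivalent\textup{)}.
\end{enumerate}
\end{thm}

\begin{proof}
(b)$\Rightarrow$(a) by Lemma \ref{lexist}.

\smallskip\noindent(c)$\Rightarrow$(b): We may assume that the $R$-equivalence
$j:\bY\to\bX$ of Definition \ref{dreal} is an inclusion. Lemma \ref{llift}, for the
constant family $\bX_\beta=\bX$, extends $\vare_\alpha$ to $\bX$ for every infinite $\alpha$.
Composing this extension with $f:\bZ\to\bX$, or with a homotopy $jf_0\sim jf_1$, yields an
$\alpha$-strand.

\smallskip\noindent(a)$\Rightarrow$(c) for maps: Let $\bX$ be obtained from $\bY$ by
attaching the reduced cylinder on $\bZ$ along $f_0$ and $f_1$. An $\alpha$-strand is an
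extension of $\vare_\alpha$ to $\bX$. Apply Key Lemma \ref{lkey} with $\bQ=\ast$. The maps
$f_0$ and $f_1$ become homotopic in $\bX_\infty$.

\smallskip\noindent(a)$\Rightarrow$(c) for morphisms: Fix $e_0:\bZ\to\bT_0$ representing
$\vth[\vare_0]$. Since $\bT_\alpha\to\bT_0$ is a fibration, any strand may be deformed so as
to lie over $e_0$. Choose maps
$$
\bT_0\xrightarrow{\ \rho\ }R\bY\xrightarrow{\ \psi\ }\bT_0
\qquad\text{with}\qquad\rho\vare_0\sim\nu\quad\text{and}\quad\psi\nu\sim\vare_0 .
$$
Then $\psi\rho\vare_0\sim\vare_0$. As $\vth$ is natural with respect to the morphism
$\psi\rho$ of $\Theta$, also $\psi\rho e_0\sim e_0$.

Apply Key Lemma \ref{lkey} to $\bX=\bY\vee\bZ$, $\bQ=R\bY$, and
$q=\rho\circ(\vare_0\vee e_0)$. We obtain an $R$-equivalence $j:\bY\to\bX_\infty$, a map
$f:\bZ\to\bX_\infty$, and an extension $q_\infty$ of $q$. The map $w=\psi q_\infty$ satisfies
$wj\sim\vare_0$ and $wf\sim e_0$.

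For $\bB\in\Theta$, any $y\in[\bY,\bB]$ has the form $[\phi\vare_0]$ with
$\phi:\bT_0\to\bB$. Therefore
$$
f^\ast(j^\ast)^{-1}y=[\phi wf]=[\phi e_0]=\vth(y),
$$
and $\vth$ is realizable.
\end{proof}

\begin{corollary}\label{ccount}
Let $R$, $\bY$, and $\bZ$ be countable. Then $\bY$ and $\bZ$ are $R$-equivalent if and only
if there is an isomorphism $\HT\bY\cong\HT\bZ$ for which every operation of countable order
vanishes.
\end{corollary}

\begin{remark}\label{rgood}
Suppose that $\vare_\omega:\bY\to\bT_\omega$ is an $R$-equivalence, as it is in
\S \ref{sseq} when $\bY$ is $R$-good. An $\omega$-strand then gives (c) at once, with
$j=\vare_\omega$. Coherent vanishing in finite orders is thus equivalent to (a)--(c) in this
case. This is the content of \cite[Theorems C and D]{BS}.
\end{remark}

\section{Operations of arbitrarily high order}\label{clong}

To prove Theorem B we need a long family as in Lemma \ref{llift}, together with an element
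which dies at the end of this family but survives in a local space. Both come from a
simplicial complex in which finite subcomplexes can be coned off $\alpha$ times in
succession, although it contains no infinite simplex. It is a variant of the Schreier
families of \cite{AA}.

\begin{mysubsection}{A filtered metabelian group}\label{sgroup}
Fix a limit ordinal $\alpha>0$. Let $\Delta$ be the simplicial complex with vertex set
$\NN\times\alpha$ whose simplices are the finite sets
$$
S=\{(n_1,\beta_1),\dotsc,(n_k,\beta_k)\},\qquad
n_1<\dotsb<n_k,\quad\beta_1>\dotsb>\beta_k ,
$$
including the empty set. We call $\beta$ the \emph{label} of $(n,\beta)$. There is no
infinite increasing chain of simplices, since it would give an infinite decreasing sequence
of labels.

Let $M$ be the free $R$-module with basis $(e_S)_{S\in\Delta}$. For each vertex $v$, define
an endomorphism $x_v$ of $M$ by
$$
x_ve_S=e_{S\setminus\{v\}}\ \text{ if }v\in S,\qquad x_ve_S=0\ \text{ otherwise.}
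$$
These endomorphisms commute and have square zero. Hence the additive group
$V=\bigoplus_vR$ acts on $M$, with $(r_v)$ acting by $\prod_v(1+r_vx_v)$.

For $\beta\leq\alpha$, let $M_\beta$ be the submodule spanned by those $e_S$ for which all
labels in $S$ are $\geq\beta$. Set
$$
G_\beta=M_\beta\rtimes V,\qquad G=G_0,\qquad g=e_\emptyset\in G_\alpha .
$$
For a finite set $F$ of vertices, let $M_F$ be spanned by the $e_S$ with $S\subseteq F$, and
let $V_F=\bigoplus_{v\in F}R$. Then $G$ is the directed union of the groups
$M_F\rtimes V_F$.
\end{mysubsection}

The next proof uses conjugation to cancel homology classes, in the spirit of the mitotic
embeddings of \cite{BDH}.

\begin{prop}\label{pghost}
For each $\beta<\alpha$, the map
$H_\ast(BG_{\beta+1},BV;\ZZ)\to H_\ast(BG_\beta,BV;\ZZ)$ is zero.
\end{prop}

\begin{proof}
Since $V$ is a retract of both groups, it suffices to show that the inclusion
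$G_{\beta+1}\to G_\beta$ and the composite $G_{\beta+1}\to V\to G_\beta$ agree on $H_d$ for
each $d\geq1$. Any class comes from some $z\in H_d(U\rtimes V_F)$, where $F$ is finite and
$U=M_{\beta+1}\cap M_F$.

Choose distinct vertices $v_1,\dotsc,v_d$ with label $\beta$, whose first coordinates exceed
all those in $F$. Let $\phi_0:U\to M_\beta$ be the inclusion, and define
$\phi_j:U\to M_\beta$ by $\phi_j(e_S)=e_{S\cup\{v_j\}}$ for $1\leq j\leq d$. All these maps
are $V_F$-equivariant, and
\begin{equation}\label{eqcone}
x_{v_j}\phi_j=\phi_0,\qquad x_{v_j}\phi_i=0\quad\text{for }i\neq j .
\end{equation}
For $J\subseteq\{0,\dotsc,d\}$, define a homomorphism $\Phi_J:U\rtimes V_F\to G_\beta$ by
$\Phi_J(m,v)=(\sum_{j\in J}\phi_jm,\,v)$. We must show that $\Phi_{\{0\}}$ and
$\Phi_\emptyset$ agree on $z$.

We first claim that
\begin{equation}\label{eqcross}
\sum_J(-1)^{|J|}(\Phi_J)_\ast z=0 .
\end{equation}
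Let $p_J$ be the endomorphism of $U^{d+1}\rtimes V_F$ which sets the coordinates outside $J$
to zero. Then $\Phi_J=\Psi p_J\delta$, where $\delta$ is the diagonal and
$\Psi(m_0,\dotsc,m_d,v)=(\sum_j\phi_jm_j,\,v)$. The operator
$$
E=\sum_J(-1)^{d+1-|J|}(p_J)_\ast
=\prod_{j=0}^d\bigl(1-(p_{\{0,\dotsc,d\}\setminus\{j\}})_\ast\bigr)
$$
is idempotent, and acts on the Lyndon--Hochschild--Serre spectral sequence of
$U^{d+1}\rtimes V_F$. On $H_t(U^{d+1})$ it is the projection onto the reduced homology of
the $(d+1)$-fold smash power of $BU$, which is zero for $t\leq d$. So $E$ vanishes on the
quotients of a finite filtration of $H_d(U^{d+1}\rtimes V_F)$. Being idempotent, it is zero
on this group, and \eqref{eqcross} follows.

Now let $J$ be a non-empty subset of $\{1,\dotsc,d\}$, and pick $j\in J$. By
\eqref{eqcone}, conjugation by the element $1+x_{v_j}$ of $V$ takes $\Phi_J$ to
$\Phi_{J\cup\{0\}}$. These two terms of \eqref{eqcross} therefore cancel. What remains is
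$(\Phi_\emptyset)_\ast z=(\Phi_{\{0\}})_\ast z$.
\end{proof}

\begin{mysubsection}{Two local spaces}\label{stest}
The formulas of \S \ref{sgroup} also define an action of $V$ on
$\widehat M=\prod_{S\in\Delta}Re_S$. Let $\widehat G=\widehat M\rtimes V$.

As $\Delta$ has no infinite increasing chain, we can well-order it so that every simplex
precedes its proper faces. The products over the initial segments are then quotient modules
of $\widehat M$, and they form a tower as in Lemma \ref{llocal}. Since $BV$ is an $R$-GEM,
$B\widehat G=K(\widehat M,1)_{hV}$ is local.

Next, let $\widehat G$ act on $N=\widehat M\oplus R\iota$ by
$$
(m,v)\cdot(m'+r\iota)=vm'+rm+r\iota .
$$
Thus $(g-1)\iota=e_\emptyset$. The same well-ordering, with $\iota$ placed first, shows that
Lemma \ref{llocal} applies to $N/Re_\emptyset$. Hence
$\bL=K(N/Re_\emptyset,2)_{h\widehat G}$ is local.
\end{mysubsection}

\begin{lemma}\label{linj}
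The map $H_\ast(BG;R)\to H_\ast(B\widehat G;R)$ is injective.
\end{lemma}

\begin{proof}
For finite $F$ the projection $\widehat M\to M_F$ is $V_F$-equivariant, so $M_F\rtimes V_F$
is a retract of $\widehat M\rtimes V_F$. Now take the directed union over $F$.
\end{proof}

\begin{thm}\label{tlong}
Let $\alpha$ and $G$ be as in \S \ref{sgroup}.
\begin{enumerate}
\item[(a)] The map $g:\bS^1\to BG$ and the constant map are not $R$-equivalent, but they have
an $\alpha$-strand for every template.
\item[(b)] Let $\iota$ denote the class of $\bS^2$ in $\pi_2(BG\vee\bS^2)$. The spaces
$$
\bY=BG\vee\bS^2\vee\bS^3\qquad\text{and}\qquad\bZ=(BG\vee\bS^2)\cup_{(g-1)\iota}e^3
$$
are not $R$-equivalent, but there is an isomorphism $\vth:\HT\bY\to\HT\bZ$ which has an
$\alpha$-strand for every template.
\end{enumerate}
\end{thm}

Every infinite ordinal is bounded by a limit ordinal of the same cardinality, and
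$|G|\leq|R|+|\alpha|$. So this implies Theorem B.

\begin{proof}
For $\beta\leq\alpha$, write $2\beta$ for the ordinal product $2\cdot\beta$, so that
$2(\beta+1)=2\beta+2$ and $2\alpha=\alpha$. Take the cylinder on $BG_{2\beta}$, with
$BV\times I$ collapsed to $BV$. Attach it to $BG$ by the inclusion at one end, and by
$BG_{2\beta}\to BV\to BG$ at the other. Call the result $\bX_\beta$. These spaces form a
decreasing family, and
$$
\bX_\beta/BG\cong\Sigma(BG_{2\beta}/BV).
$$

By Proposition \ref{pghost}, the map $\bX_{\beta+1}/BG\to\bX_\beta/BG$ is a composite of two
maps which are zero on reduced integral homology. By the universal coefficient theorem, such
a composite is zero on reduced cohomology with any coefficients. So Lemma \ref{llift}
applies. Moreover, $g$ lies in $G_\alpha$ and projects trivially to $V$, so it is
nullhomotopic in $\bX_\alpha$.

\step{Step I. Maps}
By Lemma \ref{llift}(b), $\vare_\alpha$ extends to $\bX_\alpha$, so $\vare_\alpha g$ is
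nullhomotopic. On the other hand, $g$ is essential in the local space $B\widehat G$. This
proves (a).

\step{Step II. The isomorphism $\vth$}
Lemma \ref{llift} also applies to the spaces
$\bX'_\beta=\bX_\beta\vee\bS^2\vee\bS^3\supseteq\bY$. Since $g$ is trivial in
$\pi_1\bX_\alpha$, the inclusion of $BG\vee\bS^2$ extends to a map
$\bZ\to\bX_\alpha\vee\bS^2$. Add the class of $\bS^3$ to this map on the new $3$-cell,
obtaining $f:\bZ\to\bX'_\alpha$.

Given a map $y$ from $\bY$ to an $R$-GEM, extend it to $\bX'_1$ and compose with $f$. By Lemma
\ref{llift}(a), the homotopy class $\vth(y)$ so obtained is well defined, additive, and
natural in the target. Composing $f$ with the extension in Lemma \ref{llift}(b) gives an
$\alpha$-strand for $\vth$.

For any $R$-module $A$, both $\widetilde H^\ast(\bY;A)$ and $\widetilde H^\ast(\bZ;A)$ are
extensions of $\widetilde H^\ast(BG\vee\bS^2;A)$ by a copy of $A$ in degree $3$, because
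$(g-1)\iota$ is null-homologous. Evidently $\vth$ induces the identity on the quotient. It
does so on the subgroup $A$ too, since $f$ followed by the collapse $\bX'_\alpha\to\bS^3$ has
degree one on the new cell. Thus $\vth$ is an isomorphism.

\step{Step III. The spaces are not $R$-equivalent}
Let $\widetilde\bL=K(N,2)_{h\widehat G}$. The projection $\widetilde\bL\to\bL$ is a principal
fibration, classified by some $c\in H^3(\bL;R)$. Map $BG\vee\bS^2$ to $\widetilde\bL$, using
the section $B\widehat G\to\widetilde\bL$ and the element $\iota\in N$. The attaching map of
the new cell goes to $e_\emptyset$. Hence the composite to $\bL$ extends to a map
$\phi:\bZ\to\bL$, and $\phi^\ast c$ is the image of a generator of
$H^3(\bZ,BG\vee\bS^2;R)\cong R$.

Suppose that $z\in H_3(\bZ;R)$ and $\phi_\ast z=0$. Evaluating $c$ shows that $z$ comes from
$H_3(BG\vee\bS^2;R)=H_3(BG;R)$. Projecting $\bL$ to $B\widehat G$ and using Lemma \ref{linj},
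we find that $z=0$. So $\phi$ is injective on $H_3(-;R)$.

If $\bY$ and $\bZ$ were $R$-equivalent, there would also be a map $\bY\to\bL$ which is
injective on $H_3(-;R)$, since $\bL$ is local. But any such map is nullhomotopic on $\bS^3$,
as $\pi_3\bL=0$.
\end{proof}

\section{A finite example}\label{cfin}

In this section $R=\Fp$ or $\QQ$. We build two complexes whose intersection forms become
isometric over power series, but not over the field generated by the completed fundamental
group. Hermitian forms over group rings are a classical source of obstructions to homology
equivalence (see \cite{CS}). The use of this subfield of $R((t))$ is borrowed from the proofs
of badness in \cite{IMQ,Gol}; compare also \cite{BousP}.

\begin{mysubsection}{The complexes}\label{scx}
Let $\Lambda=\ZZ[s,s^{-1}]$, with the involution $\bar s=s^{-1}$, and put
$$
t=s-1,\qquad u=s+s^{-1}-2=t+\bar t=-t\bar t .
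$$
The ring of symmetric Laurent polynomials is $\ZZ[u]$. Let
$h=h_0+\sum_{j\geq1}h_j(s^j+s^{-j})$ be one of these. For any space $\bX$, with
$s\in\pi_1\bX$ and $x\in\pi_2\bX$, set
$$
w_h(s,x)=h_0\cdot(x\circ\eta)+\sum_{j\geq1}h_j\,[x,s^jx]\ \in\ \pi_3\bX .
$$
Here $\eta$ is the Hopf map, and Whitehead products are normalized so that
$(x+y)\circ\eta=x\circ\eta+y\circ\eta+[x,y]$. Note that $w_h$ is additive in $h$.

Let $s$, $a$, and $b$ be the inclusions of the summands of $\bK=\bS^1\vee\bS^2\vee\bS^3$, and
define
$$
\bY_h=\bK\cup_{w_h(s,a)+tb}e^4 .
$$
Since $tb=\pm[s,b]$, we have $\bY_1\simeq(\bS^1\times\bS^3)\,\#\,\CP^2$.

The cohomology of $\bY_h$ is free on classes $\xi_i$ of degree $i$, for $0\leq i\leq4$.
Collapsing $\bS^1\vee\bS^3$, respectively $\bS^2$, shows that
\begin{equation}\label{eqcup}
\xi_2^2=\pm h(1)\,\xi_4\qquad\text{and}\qquad\xi_1\xi_3=\pm\xi_4 ,
\end{equation}
where $h(1)$ is the value at $s=1$.
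\end{mysubsection}

\begin{lemma}\label{lnorm}
For all $\lambda\in\Lambda$ we have
$w_h(s,\lambda x)\equiv w_{h\lambda\bar\lambda}(s,x)$ modulo $t\cdot\pi_3\bX$.
\end{lemma}

\begin{proof}
It suffices to treat $\bX=\bS^1\vee\bS^2$ and $x=a$. The universal cover is a wedge of
$2$-spheres, so $\pi_3\bX$ is the free $\Lambda$-module on $a\circ\eta$ and the $[a,s^ja]$
with $j\geq1$. Hence $w_h(s,a)\mapsto h$ identifies $\pi_3\bX/t\pi_3\bX$ with $\ZZ[u]$. Under
this identification,
$$
[\lambda a,\mu a]\mapsto\lambda\bar\mu+\bar\lambda\mu\qquad\text{and}\qquad
(\lambda a)\circ\eta\mapsto\lambda\bar\lambda .
$$
Therefore $w_h(s,\lambda a)\mapsto h\lambda\bar\lambda$.
\end{proof}

\begin{prop}\label{pcoh}
If $h\equiv1$ modulo $u^2$, there is an isomorphism $\vth:\HT\bY_1\to\HT\bY_h$ which has an
$\omega$-strand for every template. Moreover, $R_\infty\bY_h\simeq R_\infty\bY_1$.
\end{prop}

\begin{proof}
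Write $\bY=\bY_1$.

\step{Step I. A map $f:\bY_h\to R_\infty\bY$}
For $j\geq2$ and $c\in\ZZ$ we have
$$
(1+cu^{j-1}t)\,\overline{(1+cu^{j-1}t)}=1+cu^j-c^2u^{2j-1}\equiv1+cu^j\pmod{u^{j+1}} .
$$
So we may choose inductively $\lambda_2=1$ and $\lambda_{j+1}=\lambda_j(1+c_ju^{j-1}t)$, in
such a way that
$$
h\lambda_j\bar\lambda_j=1+\mu_j\,t^j\,\bar t^{\,j}\qquad\text{with }\mu_j\in\ZZ[u].
$$

Since $R_n\bY$ is nilpotent, $t^ja=0$ in $\pi_2R_n\bY$ for large $j$. As $u=\bar st^2$, the
sequence $\lambda_ja$ is eventually constant there. By \S \ref{scompl}(i), these eventual
values define an element $a'\in\pi_2R_\infty\bY$. For fixed $n$ and large $j$, two
applications of Lemma \ref{lnorm} give
$$
w_h(s,a')\equiv w_1(s,a)+w_{\mu_j}(s,t^ja)=w_1(s,a)=-tb\equiv0
$$
modulo $t\cdot\pi_3R_n\bY$. Thus the equation $w_h(s,a')+tb'=0$ has a solution $b'$ in each
$\pi_3R_n\bY$.

The solution sets form a tower of non-empty finite sets, or of non-empty finite-dimensional
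affine spaces, so its limit is non-empty. We obtain a solution $b'\in\pi_3R_\infty\bY$. The
map $(s,a',b'):\bK\to R_\infty\bY$ then extends to the required map $f$.

\step{Step II. The isomorphism $\vth$}
For a map $y$ from $\bY$ to a (connected) $R$-GEM $\bB$, let $\vth(y)$ be the composite
$$
\bY_h\xrightarrow{\ f\ }R_\infty\bY\xrightarrow{R_\infty y}R_\infty\bB\simeq\bB .
$$
This is natural in $\bB$, so it defines a morphism $\vth$, which in particular respects cup
products. Since $\lambda_j(1)=1$, the elements $a'$ and $a$ have the same image in
$\pi_2R_0\bY=H_2(\bY;R)$. Hence $\vth$ preserves $\xi_1$ and $\xi_2$. By \eqref{eqcup} it is
bijective on $H^\ast(-;R)$. As both complexes are finite, it is then bijective for
coefficients in any $R$-module, and so is an isomorphism.

Given a template, let $\bT^\circ_n$ be the base component of $\bT_n$. By
\S \ref{scompl}(ii), the composite
$$
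\bY_h\xrightarrow{\ f\ }R_\infty\bY\to\holim_nR_\infty\bT^\circ_n
\simeq\holim_n\bT^\circ_n\to\bT_\omega
$$
is an $\omega$-strand for $\vth$.

Finally, $f$ makes $(R_n\bY)$ into a tower under $\bY_h$. The induced map from
$\colim_nH^\ast(R_n\bY;A)\cong H^\ast(\bY;A)$ to $H^\ast(\bY_h;A)$ is $\vth$. So
$R_\infty\bY_h\simeq R_\infty\bY$ by \S \ref{scompl}(iii).
\end{proof}

\begin{mysubsection}{A hermitian invariant}\label{sherm}
Let $\Pi$ be the group $\ZZ_p$ of $p$-adic integers if $R=\Fp$, and $\QQ$ if $R=\QQ$. We
write it multiplicatively, with elements $s^x$. Let $s^x$ act on $R[[t]]$ as multiplication
by $(1+t)^x$.

The resulting ring homomorphism $R[\Pi]\to R[[t]]$ is injective. For $R=\Fp$ this holds
because $\Fp[\ZZ/p^n]\cong\Fp[t]/(t^{p^n})$. For $R=\QQ$ it holds because the series
$(1+t)^x$ are eigenvectors of $(1+t)\frac{d}{dt}$ with distinct eigenvalues. Let
$F\subseteq R((t))$ be the field of fractions of $R[\Pi]$, with the involution
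$\overline{s^x}=s^{-x}$.

Choose an $F$-linear map $\ell:R((t))\to F$ with $\ell(1)=1$. The pairing
$$
\langle x,y\rangle=\overline{\ell(x)}\,\ell(y)
$$
on $R[[t]]$ is biadditive and $\Pi$-invariant. By Lemma \ref{llocal}, $B\Pi$ is local, and so
is $\bL=K(R[[t]],2)_{h\Pi}$. The cup square of the tautological class in
$H^2(\bL;R[[t]])$ (with twisted coefficients), taken with respect to this pairing, is a class
$c\in H^4(\bL;F)$ with constant coefficients.
\end{mysubsection}

\begin{lemma}\label{lvalue}
Given $\phi:\bY_h\to\bL$, let $\sigma=\phi_\ast s\in\Pi$ and $\beta=\ell(\phi_\ast a)\in F$.
The value of $\phi^\ast c$ on the $4$-cell is $\pm h(\sigma)\beta\bar\beta$.
\end{lemma}

\begin{proof}
Let $\bL'$ be the homotopy fiber of $c:\bL\to K(F,4)$. Then $\pi_2\bL'=R[[t]]$, and
$\pi_3\bL'=F$ with trivial action of $\Pi$. Since $c$ restricts to the cup square on
$K(R[[t]],2)$, we have $x\circ\eta=\langle x,x\rangle$ in $\pi_3\bL'$, up to a fixed sign.
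Hence $[x,y]=\langle x,y\rangle+\langle y,x\rangle$, with the same sign.

Lift the restriction of $\phi$ to $\bK$ to a map $\bK\to\bL'$. Up to sign, the value we want
is the image of the attaching map $w_h(s,a)+tb$ in $\pi_3\bL'$. The term $tb$ goes to zero.
Writing $x=\phi_\ast a$, the other term goes to
\[
h_0\langle x,x\rangle+\sum_{j\geq1}h_j\bigl(\langle x,\sigma^jx\rangle+
\langle\sigma^jx,x\rangle\bigr)=h(\sigma)\beta\bar\beta .\qedhere
\]
\end{proof}

\begin{thm}\label{tfinite}
Let $h=1-u^m$, where $m=2$ if $R=\QQ$ and $m=p^2-1$ if $R=\Fp$. There is an isomorphism
$\HT\bY_1\cong\HT\bY_h$ whose operations of finite order vanish coherently for every template,
and $R_\infty\bY_1\simeq R_\infty\bY_h$. However, $\bY_1$ and $\bY_h$ are not $R$-equivalent.
\end{thm}

\begin{proof}
The first two assertions follow from Proposition \ref{pcoh}. Assume that $\bY_1$ and $\bY_h$
are $R$-equivalent.

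\step{Step I. A norm equation}
Since $\pi_3\bL=0$, there is a map $\phi_1:\bY_1\to\bL$ with $s\mapsto s$ and $a\mapsto1$. It
is non-zero on $H_1(-;R)$, and by Lemma \ref{lvalue} the class $\phi_1^\ast c$ takes the value
$\pm1$ on the $4$-cell.

Carry $\phi_1$ along the zigzag to a map $\phi:\bY_h\to\bL$. This is again non-zero on
$H_1(-;R)$, so $\sigma=\phi_\ast s$ is non-zero in $\Pi\otimes R$. The zigzag takes a generator
of $H_4(-;R)\cong R$ to a generator, so Lemma \ref{lvalue} yields
\begin{equation}\label{eqnorm}
h(\sigma)\,\beta\bar\beta\in R^\times\qquad\text{for some }\beta\in F .
\end{equation}

Choose a finitely generated subgroup $\Pi_0\subseteq\Pi$ containing $\sigma$, such that $\beta$
lies in the field of fractions of $R[\Pi_0]$. The group $\Pi_0$ is free abelian, so
$\sigma=\tau^n$, where $n\geq1$ and $\tau$ belongs to a basis of $\Pi_0$. As $\sigma$ is
non-zero in $\Pi\otimes R$, the integer $n$ is invertible in $R$.

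\step{Step II. A self-conjugate simple root}
We find elements $\zeta\neq\pm1$ and $\xi$ in the algebraic closure of $R$ such that
$h(\zeta)=0$, $\xi^n=\zeta$, and $\xi$ is Galois conjugate to $\xi^{-1}$.

If $R=\QQ$, let $\zeta$ be a primitive sixth root of unity, so that $u(\zeta)=-1$. Any $n$-th
root $\xi$ of $\zeta$ will do, since every root of unity is conjugate to its inverse over
$\QQ$.

If $R=\Fp$, choose an odd prime $r$ dividing $p^2+1$. One exists because $p^2+1>2$ is not
divisible by $4$. Let $\zeta$ have order $r$. Then $\zeta^{p^2}=\zeta^{-1}$, so
$u(\zeta)=\zeta^{-1}(\zeta-1)^2$ is a non-zero element of $\mathbb{F}_{p^2}$. Hence
$h(\zeta)=0$. Choose $\xi$ of order a power $r^i$ of $r$, with $\xi^n=\zeta$. Since $p$ has
order $4$ modulo $r$, it has even order in the cyclic group $(\ZZ/r^i)^\times$. Some power of
$p$ is therefore $-1$ modulo $r^i$, and $\xi$ is conjugate to $\xi^{-1}$.

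In both cases $dh/ds=-mu^{m-1}(1-s^{-2})$ is non-zero at $\zeta$. As $n$ is invertible in $R$,
it follows that $\xi$ is a simple root of the Laurent polynomial $h(\tau^n)$ in $\tau$.

\step{Step III. Parity}
The minimal polynomial $P(\tau)$ of $\xi$ over $R$ is a prime element of the factorial ring
$R[\Pi_0]$. By Step II it divides $h(\sigma)$ exactly once, and $\bar P$ is a unit multiple of
$P$. So the $P$-adic valuations of $\beta$ and $\bar\beta$ are equal, and that of
$h(\sigma)\beta\bar\beta$ is odd. This contradicts \eqref{eqnorm}.
\end{proof}

\begin{remark}\label{ropen}
Let $R$ be countable. By Theorems \ref{tvanish} and \ref{tlong}, the optimal bound on the order
of the operations is exactly $\omega_1$ for countable spaces. It is exactly $\kappa^+$ for maps
from countable spaces to spaces of cardinality at most $\kappa$.

Two cases remain undetermined. When both spaces may have uncountable cardinality $\kappa$, we
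have only shown that the optimal bound lies between $\kappa^+$ and $(2^\kappa)^+$. For finite
complexes and $R=\Fp$ or $\QQ$, we have only shown that it is greater than $\omega$ and at most
$\omega_1$.
\end{remark}

\begin{thebibliography}{BDH}

\bibitem[A]{Adams}
J.F.~Adams, \emph{On the non-existence of elements of Hopf invariant one},
Ann. of Math. (2) \textbf{72} (1960), 20--104.

\bibitem[AA]{AA}
D.E.~Alspach and S.~Argyros, \emph{Complexity of weakly null sequences},
Dissertationes Math. \textbf{321} (1992).

\bibitem[BDH]{BDH}
G.~Baumslag, E.~Dyer, and A.~Heller, \emph{The topology of discrete groups},
J. Pure Appl. Algebra \textbf{16} (1980), 1--47.

\bibitem[BJT]{BJT}
D.~Blanc, M.W.~Johnson, and J.M.~Turner, \emph{Higher homotopy invariants for spaces and
maps}, arXiv:1911.08259.

\bibitem[BS]{BS}
D.~Blanc and D.~Sen, \emph{Higher cohomology operations and $R$-completion},
Algebr. Geom. Topol. \textbf{18} (2018), 247--312.

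\bibitem[Bo1]{BousL}
A.K.~Bousfield, \emph{The localization of spaces with respect to homology},
Topology \textbf{14} (1975), 133--150.

\bibitem[Bo2]{BousP}
A.K.~Bousfield, \emph{On the $p$-adic completions of nonnilpotent spaces},
Trans. Amer. Math. Soc. \textbf{331} (1992), 335--359.

\bibitem[BK]{BK}
A.K.~Bousfield and D.M.~Kan, \emph{Homotopy Limits, Completions and Localizations},
Lecture Notes in Math. \textbf{304}, Springer, 1972.

\bibitem[CS]{CS}
S.E.~Cappell and J.L.~Shaneson, \emph{The codimension two placement problem and homology
equivalent manifolds}, Ann. of Math. (2) \textbf{99} (1974), 277--348.

\bibitem[CO]{CO}
J.C.~Cha and K.E.~Orr, \emph{Transfinite Milnor invariants for $3$-manifolds},
arXiv:2002.03208.

\bibitem[D]{Dror}
E.~Dror, \emph{Pro-nilpotent representation of homology types},
Proc. Amer. Math. Soc. \textbf{38} (1973), 657--660.

\bibitem[DD]{DD}
E.~Dror and W.G.~Dwyer, \emph{A long homology localization tower},
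Comment. Math. Helv. \textbf{52} (1977), 185--210.

\bibitem[G]{Gol}
N.~Golub, \emph{Wedges, rational completion and $\QQ$-bad spaces}, arXiv:2610.12255.

\bibitem[IM1]{IMQ}
S.O.~Ivanov and R.~Mikhailov, \emph{A finite $\QQ$-bad space},
Geom. Topol. \textbf{23} (2019), 1237--1249.

\bibitem[IM2]{IMR}
S.O.~Ivanov and R.~Mikhailov, \emph{Right exact group completion as a transfinite invariant of
homology equivalence}, arXiv:1909.10181.

\end{thebibliography}

\end{document}
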